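\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{\bf An invariant of surfaces in thickened 3-manifolds\\ and rigidity of tangle cobordism maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vsp}{\vspace{0.1in}}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle
\baselineskip 14pt

\section{Introduction}

In \cite{Kh-cob} Khovanov showed that an oriented tangle cobordism induces a homomorphism between the complexes of $(H^m,H^n)$-bimodules of \cite{Kh-tangles}, and that isotopic cobordisms induce the same homomorphism up to homotopy and sign. We strengthen his theorem in two ways: the ambient space is made more general, and isotopy is replaced by a much coarser relation.

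A tangle cobordism is a surface in $B^3\times\R$, where $\R$ is the direction of projection. Theorem~\ref{t1} extends the invariant, over the universal Frobenius algebra, to all surfaces in $Y\times\R$ for any compact oriented 3-manifold $Y$. A closed surface receives an element of the Bar-Natan skein module of $Y$, up to sign.

The main result is Theorem~\ref{t2}, which is new already for tangle cobordisms. Let $\Sigma$ be a connected oriented surface with boundary, and suppose that a cobordism enters an embedded $\Sigma\times D^2$ along circles parallel to $\partial\Sigma$. Then the part inside $\Sigma\times D^2$ can be replaced by \emph{any surface abstractly diffeomorphic to it rel boundary}, and the homomorphism changes at most by a sign. The number of sheets, their genera, and their knotting and linking are arbitrary. There is also a version for closed $\Sigma$. For general $Y$ a parity condition is needed. When it fails, rim surgery multiplies the invariant by the determinant of the knot (Theorem~\ref{t3}).

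Functoriality up to sign was also proved by Jacobsson \cite{J} and Bar-Natan \cite{BN}. Later work removed the sign \cite{CMW,Bl,ETW} and treated links in thickened surfaces \cite{QW} and in $S^3$ \cite{MWW}. We keep the sign ambiguity. A surface in any 4-manifold has a tautological class in a skein lasagna module \cite{MWW}; our target is instead the three-dimensional skein module of \cite{AF,Ka}. For handlebodies, related constructions appear in \cite{HRW,RSWWZ}.

The closest predecessor of Theorem~\ref{t2} is the theorem of Ren and Zhan \cite{RZ} that Khovanov maps are insensitive to rim surgery, which replaces a single annulus near a circle. Other earlier instances concern closed surfaces \cite{Ra,Ta}, local knotting \cite{SS}, cobordisms between unlinks \cite{GL}, and braiding of the components of a cable \cite{GLW}.

\section{Surface diagrams}

Everything is smooth, and corners are rounded without comment. Let $Y$ be a compact oriented 3-manifold and $B$ a 3-ball. A \emph{surface over $Y$} is a compact properly embedded surface $P\subset Y\times\R$, not necessarily orientable, whose boundary projects to a link diagram $D$ on $\partial Y$. Isotopies fix the boundary. The $\R$-coordinate is the \emph{height}, and $P$ is \emph{flat} if it lies in $Y\times0$.

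A generic projection of $P$ to $Y$ has double curves, triple points and branch points. The double curves cut $P$ into \emph{faces}. By Roseman's theorem \cite{Ro,CS}, diagrams of isotopic surfaces are related by isotopies of $Y$ and seven local moves. (The proof is a general position argument, local in $Y$.) We need only one property of these moves: each takes place over a ball, and over that ball both surfaces are unions of discs bounded by an unlink.

Over $B$, shade the complement of the projection in checkerboard fashion. Given an orientation of $P$, color a face $1$ if its positive normal points into a black region, and $0$ otherwise. This is a bijection between orientations and \emph{alternating} colorings, those in which the color changes whenever a sheet crosses a double curve. The same holds for the edges of a link diagram on $\partial B$. Surfaces with the same boundary are given the same shading on $\partial B$.

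We will use Sanderson's theorem, in the form proved in \cite{CKSS}. Consider pairs $(F_1,F_2)$ of disjoint closed oriented surfaces in $\R^4$, up to disjoint embedded oriented bordisms in $\R^4\times[0,1]$. Every pair is bordant either to the empty pair or to the twisted Hopf 2-link. The diagram of the latter is traced by the two-crossing Hopf diagram as it travels around a solid torus making one full turn.

\vsp

A \emph{block} for a surface over $Y$ is a submanifold $N=\Sigma\times D^2$ of the interior of $Y\times\R$ such that $\Sigma$ is a compact connected oriented surface, and the given surface meets $\partial N$ transversally in a union $c$ of circles $\partial_j\Sigma\times\{\mbox{interior point}\}$. Here $\partial_j\Sigma$ are the boundary circles of $\Sigma$. Let $m_j\ge0$ be the number of circles over $\partial_j\Sigma$. We write the surface as $Q\cup P$, with $P$ inside $N$ and $Q$ outside.

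The block is \emph{even} if, after projection to $Y$, every loop in $N$ has even intersection number with $Q\cup P$. Every block over a ball is even.

Write $N=M\times[-1,1]$ with $M=\Sigma\times[-1,1]$, choosing the coordinates in the fibers so that $c\subset M\times0$.

\begin{prop}\label{position}
Let $\partial\Sigma\ne\emptyset$, and present $\Sigma$ as a disc with bands. After an ambient isotopy, $N$ is the product of a submanifold $M\subset Y$ with $[-1,1]\subset\R$, and
$$Q\cap(M\times\R)=c\sqcup E.$$
Here $E$ is a union of discs lying above or below $N$. They project diffeomorphically onto disjoint discs $\beta\times[-1,1]$, where the arcs $\beta\subset\Sigma$ are parallel to cocores of the bands. The block is even if and only if every loop in $\Sigma$ crosses these arcs an even number of times.
\end{prop}

\emph{Proof:} Add a collar to $M$ to get $M^+$. Extend the embedding of $N$ to $M^+\times[-2,2]$ so that $Q$ meets the image in a flat collar of $c$. This image is a thickened bouquet of circles, and by general position the bouquet can be moved into $Y\times0$. The thickening is determined by an orientation and a normal framing of each loop. Since $\pi_1SO(2)\to\pi_1SO(3)$ is onto, it is isotopic to a product embedding.

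Perturb the rest of $Q$ so that its projection misses the vertex of the bouquet and crosses the loops transversally at nonsingular points. Over a thin neighborhood of the bouquet it then consists of meridian discs. Shrink $N$ onto the product of this neighborhood with $[-1,1]$, by a height-preserving isotopy supported inside $M^+\times[-2,2]$. The last claim holds because loops in $\Sigma\times1$ miss the projection of $P$. $\square$

\section{Skein complexes}

Let $R=\Z[h,t]$ and $A=R[X]/(X^2-hX-t)$, with $\deg X=\deg h=2$ and $\deg t=4$. This is a Frobenius algebra \cite{Kh-frob} with
$$\epsilon(1)=0,\qquad \epsilon(X)=1,\qquad \Delta(1)=X\otimes1+1\otimes X-h\,1\otimes1.$$
The algebra used in \cite{Kh-cob} is the case $h=t=0$. \emph{Conjugation} $a\mapsto\bar a$ is the $R$-algebra involution with $\bar X=h-X$.

For a closed 1-manifold $c\subset\partial Y$, the skein module $\cS(Y,c)$ of \cite{AF,Ka} is spanned over $R$ by isotopy classes of surfaces in $Y$ with boundary $c$, orientable or not, carrying labels from $A$. Labels are $R$-linear, move freely on a component, and multiply. A sphere labelled $a$ that bounds an otherwise empty ball equals $\epsilon(a)$. A surface equals its compression along any disc, with $\Delta(1)$ placed on the two new discs. In a ball, $\cS(B,c)=A^{\otimes\pi_0(c)}$, spanned by labelled discs.

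Let $D$ be a link diagram on $\partial Y$ with $n$ crossings. Take anticommuting variables $\theta_x$ of square zero, one for each crossing. A \emph{state} is a set $s$ of crossings, and $\theta^s$ is the product of its variables in a fixed order. The curve $D_s$ has the 1-smoothing at the crossings in $s$ and the 0-smoothing elsewhere. Set
$$C(Y,D)=\bigoplus_s\theta^s\,\cS(Y,D_s),\qquad d=\sum_x\theta_x\sigma_x,$$
where $\sigma_x$ attaches the saddle at $x$ in a collar of $\partial Y$. Denote the homology by $H(Y,D)$. For $Y=B$ this is the Khovanov homology of $D$. A generator $\theta^sS$ has degrees
$$i=|s|-n/2,\qquad \delta=2i-\chi(S)+\deg(\mbox{labels}),$$
and $d$ has bidegree $(1,3)$.

Suppose that $Y'$ is obtained from a possibly disconnected $Y$ by identifying two disjoint subsurfaces of $\partial Y$, reversing orientation and matching the diagrams. Let $D'$ be the remaining diagram and $x_j^+,x_j^-$, $1\le j\le k$, the pairs of identified crossings. The 0-smoothing at $x_j^\pm$ matches the 1-smoothing at $x_j^\mp$. For a monomial $\omega$ in the variables of $D'$ and $y_j\in\{x_j^+,x_j^-\}$, define
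$$\gl(\omega\,\theta_{y_1}\cdots\theta_{y_k}S)=(-1)^{\#\{j\,:\,y_j=x_j^-\}}\,\omega\,S',$$
where $S'$ is the glued surface. Send all other monomials to zero.

\begin{prop}
$\gl:C(Y,D)\to C(Y',D')$ is a chain map preserving $i$. Up to an overall sign it does not depend on the order of the pairs, and gluing in stages agrees with gluing at once.
\end{prop}

\emph{Proof:} The map commutes with $\theta_x\sigma_x$ for crossings $x$ of $D'$. The two terms of $d$ at $x_j^\pm$ contribute only on monomials containing neither variable. There they give isotopic surfaces, since the saddle slides across the seam, and opposite signs. The other claims are immediate from the formula. $\square$

\vsp

For a nonsingular point $p\in D$, let $X_p$ be the chain map that adds a label $X$ near $p$. If $p,p'$ lie on one strand, on the two sides of a crossing $x$, then
\begin{equation}\label{slide}
X_p+X_{p'}=h\quad\mbox{on }H(Y,D).
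\end{equation}
Indeed, take the reverse saddle at $x$ times $\partial/\partial\theta_x$. Its anticommutator with $d$ attaches a tube between the two arcs at $x$, and this equals $X_p+X_{p'}-h$.

Following \cite{Lee,BM}, we also use the flat extension
$$\Lambda=\Z[\alpha_0,\alpha_1,(\alpha_1-\alpha_0)^{-1}]\supset R,\qquad h=\alpha_0+\alpha_1,\quad t=-\alpha_0\alpha_1.$$
Put $u_1=\alpha_1-\alpha_0=-u_0$. The orthogonal idempotents $e_1=(X-\alpha_0)/u_1$ and $e_0=1-e_1=\bar e_1$ satisfy
\begin{equation}\label{idem}
Xe_j=\alpha_je_j,\qquad\epsilon(e_j)=u_j^{-1},\qquad\Delta(e_j)=u_j\,e_j\otimes e_j.
\end{equation}
The units of $\Lambda$ are $\pm u_1^k$. We identify the color $j$ with the label $e_j$. Colored discs form a basis of $C(B,D)\otimes\Lambda$.

An orientation $o$ of $D\subset\partial B$ colors its edges, and exactly one state $s(o)$ has monochromatic circles. Let $g_o$ be the corresponding basis element, and $Z_o(y)$ its coefficient in $y$. Labelling all edges by their colors sends $y$ to $Z_o(y)g_o$. At every crossing the two arcs of $D_{s(o)}$ have different colors, so $dg_o=0$ and $Z_od=0$.

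\begin{prop}\label{unlink}
Let $D\subset\partial B$ represent the $k$-component unlink. Then $H(B,D)\cong A^{\otimes k}$ lies in a single degree $i$. This degree is $0$ if $D$ can be made crossingless without first Reidemeister moves. The part with $\delta=-k$ is infinite cyclic. If $g$ generates it, then $Z_o(g)$ is a unit for every $o$.
\end{prop}

\emph{Proof:} The Reidemeister equivalences \cite{BN,Kh-frob} preserve $\delta$. The second and third preserve $i$, and the first shifts it by $\pm1/2$. This gives all claims but the last, with $g=1^{\otimes k}$.

The equivalences commute with $X_p$ for $p$ away from the move. By (\ref{slide}), it follows that $g$ generates $H(B,D)$ under the operators $X_p$. Since $Z_oX_p$ is a scalar multiple of $Z_o$, the element $Z_o(g)$ divides $Z_o(g_o)=1$. $\square$

\section{The invariant}

First suppose that the only singularities in the diagram of $P$ are double arcs with both ends on $\partial Y$. An arc with ends $x,x'$ can be smoothed in two ways. One gives the 1-smoothing at $x$ and the 0-smoothing at $x'$, and the other does the opposite. Set
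$$z(P)=\prod_{\rm arcs}(\theta_x+\theta_{x'}),$$
where each monomial is accompanied by the correspondingly smoothed surface. This is a cycle, because a saddle slides from one end of an arc to the other and $\theta_x\theta_{x'}=-\theta_{x'}\theta_x$.

For any generic $P$, choose a finite set of \emph{vertices} on the singular set. It must contain all triple and branch points and meet every closed double curve. Take a small ball $B_v$ around each vertex $v$. The diagram on $\partial B_v$ is an unlink with one, two or three components. Let $z_v$ be a homogeneous cycle representing the generator $g$ of Proposition~\ref{unlink}. Let $P^\circ$ be the part of $P$ over the complement of the balls, and define
$$\br P=\Big[\gl\Big(z(P^\circ)\prod_vz_v\Big)\Big]\in H(Y,D).$$
This class has $\delta=-\chi(P)$ and $i=\sum_vi(z_v)$. The definition also applies when the faces of $P$ carry labels.

\begin{theorem}\label{t1}
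For every compact oriented 3-manifold $Y$, the class $\pm\br P$ depends only on the isotopy class of $P\subset Y\times\R$. Moreover:

(a) the class of a flat surface is that surface;

(b) up to sign, the classes are multiplicative under disjoint union and compatible with $\gl$;

(c) if $P$ is an oriented tangle cobordism and $h=t=0$, then gluing with $\br P$ is Khovanov's homomorphism $\pm\cF(P)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $Q\cup P$ and $Q\cup P'$ be surfaces over $Y$ that differ only inside an even block $\Sigma\times D^2$. Suppose that $P$ and $P'$ are oriented, and that there is an orientation-preserving diffeomorphism $P\to P'$ of abstract surfaces which fixes the boundary. If $\Sigma$ is closed, suppose also that it preserves the degree of each component over $\Sigma$. Then
$$\br{Q\cup P}=\pm\br{Q\cup P'}.$$
\end{theorem}

Since blocks over a ball are even, we obtain

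\begin{corollary}
The 2-functor $\cF$ of \cite{Kh-cob} takes the same value on any two tangle cobordisms related by isotopies and such replacements, in arbitrary blocks.
\end{corollary}

In particular, $\cF$ takes the same value on embedded cobordisms that are merely \emph{homotopic} inside a block, rel its boundary. This covers rim surgery, with any twisting, on any number of parallel sheets, for example Finashin's annulus rim surgery \cite{Fin}. It also covers all $C^0$-small changes of an embedding away from its boundary, closed components included: use the tubular neighborhoods of the components one at a time.

The parity condition cannot be dropped. A two-sided simple closed curve $\gamma$ in the interior of $P$ has a neighborhood $S^1\times B^3$ that meets $P$ in $S^1\times I$, where $I$ is an unknotted arc. Tying a knot $K$ in $I$ gives the \emph{rim surgery} $P_K$.

\begin{theorem}\label{t3}
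If the projections of $\gamma$ and $P$ have odd intersection number in $Y$, then $\br{P_K}=\pm\det(K)\br P$.
\end{theorem}

The three theorems are proved in the next three sections.

\section{Proof of Theorem \ref{t1}}

Part (a) is clear. When double arcs with ends $x,x^+$ and $x^-,x'$ are joined, we have
$$\gl\big((\theta_x+\theta_{x^+})(\theta_{x^-}+\theta_{x'})\big)=-(\theta_x+\theta_{x'}).$$
This proves (b) for fixed choices of vertices, provided that every closed double curve created by the gluing contains a vertex. The next two lemmas hold for any choices.

\begin{lemma}\label{lee}
Moving a label across a double curve and conjugating it does not change the class. Over $B$, let $\br{P,o}$ be the class of $P$ labelled by the coloring of an orientation $o$. Then, with coefficients in $\Lambda$,
$$\br P=\sum_o\br{P,o},\qquad\br{P,o}=Z(P,o)\,g_{\partial o},$$
where each $Z(P,o)$ is a unit.
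\end{lemma}

\emph{Proof:} For the first claim, bring the label next to an end of the double arc in $P^\circ$ and apply (\ref{slide}) to $z(P^\circ)$.

Now label every face by $1=e_0+e_1$ and expand. Colorings that are not alternating contribute zero, since $e_j\bar e_j=0$. In the term of $o$, exactly one monomial of $z(P^\circ)$ survives. By Proposition~\ref{unlink}, each $z_v$ becomes a unit times colored discs. The result is a unit times a colored surface in the state $s(\partial o)$. By (\ref{idem}) this is a unit times $g_{\partial o}$. $\square$

\begin{lemma}\label{discs}
If a surface $P$ over $B$ is a union of discs bounded by an unlink, then $\br P=\pm g$.
\end{lemma}

\emph{Proof:} By its degree, $\br P=ng$ with $n\in\Z$. An orientation $o$ of $P$ is determined by $\partial o$, so $nZ_{\partial o}(g)=Z(P,o)$ is a unit. Hence $n=\pm1$. $\square$

\vsp

Lemma~\ref{discs} plays the role of the uniqueness statements in \cite{Kh-cob}. Shrinking a ball $B_v$ or adding a vertex changes the construction only over a ball to which the lemma applies. Thus $\pm\br P$ is independent of the choices, and (b) holds in general. The same argument gives invariance under all Roseman moves. Invariance under isotopies of $Y$ is built into the skein module.

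For a labelled surface, first slide the labels out of the ball of the move. The resulting sign does not depend on the labels. In particular, the function $o\mapsto Z(P,o)$ is an isotopy invariant up to one overall sign.

For (c), let $P$ be a cobordism between tangle diagrams $D_1$ and $D_2$, viewed over a cube. Up to grading conventions, $\cF(D_1)$ is the sum of the complexes $C(B,\widehat D_1)$ over all closures $\widehat D_1$ by crossingless matchings. Gluing on the cube, with a cycle representing $\br P$, gives a chain map $\cF(D_1)\to\cF(D_2)$. It is a bimodule map, since the rings $H^m$ and $H^n$ act by saddles away from the cube. Homologous cycles give homotopic bimodule maps.

By (b), this assignment respects both compositions up to sign, with the usual Koszul conventions. It therefore suffices to compare it with $\cF$ on generating 2-morphisms. For births, deaths and saddles use (a). For planar isotopies, the formula for $z(P)$ gives the canonical identification up to sign. For a Reidemeister move we get a homotopy equivalence, by isotopy invariance. It preserves the gradings, since a complex with nonzero finitely generated homology is not equivalent to a nontrivial shift of itself. By \cite[Corollaries 2 and 4]{Kh-cob}, a grading-preserving equivalence between the two sides of a Reidemeister move is unique up to sign. $\square$

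\section{Proof of Theorem \ref{t2}}

We first prove equality over $\Lambda$. We then show that both classes lie in a free module on which extension to $\Lambda$ loses nothing. Statements like the next lemma are known for Lee homology \cite{Ra,RW}. We include a proof because the relative signs matter.

\begin{lemma}\label{sign}
Let $P,P'$ be orientable surfaces over $B$ that are abstractly diffeomorphic rel boundary. Then $\br P=\pm\br{P'}$ in $H(B,D)\otimes\Lambda$.
\end{lemma}

\emph{Proof:} Let $F=F_1\sqcup F_2$ be a closed surface with orientation $o$, and let $o'$ be $o$ reversed on $F_1$. We claim that
\begin{equation}\label{ratio}
(-1)^{\chi(F_1)/2}\,Z(F,o')/Z(F,o)=1.
\end{equation}
A generic bordism of pairs consists of isotopies and Morse moves. Each Morse move can be made flat, with nothing above or below it. By (\ref{idem}) it multiplies $Z$ by $u_j^{\pm1}$, where $j$ is the local color. The colors of $o$ and $o'$ agree on $F_2$ and differ on $F_1$. Hence the left side of (\ref{ratio}) is a bordism invariant.

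By Sanderson's theorem, it remains to check the twisted Hopf 2-link. Cutting its solid torus open and applying Theorem~\ref{t1}(b), we find that its class is $\pm\sum_s(-1)^{|s|}F_s$. Here $s$ runs over the states of the Hopf diagram and $F_s$ is a union of tori. The orientations $o,o'$ select the states with $|s|=0$ and $|s|=2$. A colored torus equals $1$, so (\ref{ratio}) holds.

Identify the orientations of $P$ and $P'$ by the diffeomorphism. Glue each surface to the mirror copy of $P$ over the oppositely oriented ball. This gives closed surfaces $F,F'$ over $S^3$, hence over a ball, and each $o$ doubles to orientations of them. By Theorem~\ref{t1}(b),
$$Z(P,o)/Z(P',o)=\pm Z(F,o)/Z(F',o),$$
with a sign independent of $o$. By (\ref{ratio}) the right side is independent of $o$. The left side is a unit of degree zero, so it is $\pm1$. $\square$

\vsp

The next lemma is a form of the triangularity of the third Reidemeister map, an idea used in \cite{MWW}.

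\begin{lemma}\label{triple}
At a triple point $v$, single out the top or the bottom sheet. Let $x,x'\in\partial B_v$ be the crossings between the other two sheets. One can choose
$$z_v=\theta_xz'+\theta_{x'}z''+\theta_x\theta_{x'}z''',$$
where $z',z''$ represent, up to sign, the classes of the two surfaces obtained by smoothing the double arc $xx'$.
\end{lemma}

\emph{Proof:} The diagram on $\partial B_v$ and its four smoothings at $x,x'$ are unlinks with homology in degree $i=0$. The part of $z_v$ containing neither $\theta_x$ nor $\theta_{x'}$ is a cycle of degree $i=1$ in the complex of its partial smoothing. It is therefore a boundary there, and we remove it by changing $z_v$ by a boundary.

Now $z'$ and $z''$ are cycles with $\delta=-3$ for three-component unlinks, so they represent integer multiples of the generators. For a suitable orientation $o$, the state $s(o)$ contains $x$ but not $x'$. Then $Z_o(z')=\pm Z_o(z_v)$ is a unit, and the multiple is $\pm1$. The same applies to $z''$. Lemma~\ref{discs} completes the proof. $\square$

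\vsp

Assume for now that $\partial\Sigma\ne\emptyset$, and apply Proposition~\ref{position}. By Theorem~\ref{t1}(b), it suffices to prove
\begin{equation}\label{goal}
\br{P\cup E}=\pm\br{P'\cup E}\quad\mbox{in }H(M,D),\qquad D=c\cup\partial E.
\end{equation}
Let $\cL\subset H(M,D)$ be the span of the classes $\br{S\cup E}$ for all labelled flat surfaces $S\subset M$ with boundary $c$. Choose a proper embedding of $\Sigma$ in $B$, with neighborhood $\Sigma\times[-2,2]$, and regard $M$ as a submanifold of $B$.

\begin{lemma}\label{flatten}
The classes $\br{P\cup E}$ and $\br{P'\cup E}$ belong to $\cL$.
\end{lemma}

\emph{Proof:} View $P$ alone over $B$. Its boundary has no crossings, and $\br{P,o}\ne0$. Hence $\sum i(z_v)=0$, where the sum is over the vertices of $P$.

As vertices of $P\cup E$ take those of $P$, the triple points where $E$ crosses a double curve of $P$, and ordinary double points between $P$ and $E$ as needed. At the new triple points use Lemma~\ref{triple}, singling out the sheet of $E$.

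Call a crossing \emph{inner} if both of its strands lie on $P$. On each piece of the decomposition, define the inner degree of a monomial as the number of its inner variables minus half the number of inner crossings. Since $D$ has no inner crossings, $\gl$ kills all terms of nonzero total inner degree.

The cycle $z((P\cup E)^\circ)$ has inner degree $0$, and the vertices of $P$ contribute a total of $0$. At a new triple point, the terms with $z'$ and $z''$ contribute $0$, and the term with $z'''$ contributes $1$. Thus all terms with $z'''$ can be discarded.

Expand what remains according to the smoothings of the inner arcs. Each summand is glued from classes of pieces in which $P$ has been replaced by a labelled flat surface. By Theorem~\ref{t1}(b) it lies in $\cL$. The same argument applies to $P'$. $\square$

\vsp

Call an orientation of $c$ \emph{balanced} if the signed number $w$ of circles over $\partial_j\Sigma$ is the same for all $j$. The $m_j$ have the same parity, because $c$ bounds $P$. The number of balanced orientations is
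$$r=\sum_w\prod_j\binom{m_j}{(m_j+w)/2},$$
where $w$ runs over the integers of that parity.

\begin{lemma}\label{count}
The $R$-module $\cL$ can be generated by $r$ elements.
\end{lemma}

\emph{Proof:} An isotopy of $S$ in $M$ is an isotopy of $S\cup E$. It can move a compressing disc, or a ball bounded by a sphere, off the projection of $E$. So the skein relations apply to $S$, except that labels may be conjugated when they move. Since $M$ is irreducible, $\cL$ is spanned by labelled incompressible surfaces without spheres. These are two-sided, as every loop in $M$ is homotopic into $\Sigma\times1$.

Waldhausen \cite[Proposition 3.1]{Wa} proved that such a surface in a product $G\times[0,1]$, with boundary in $G\times1$, can be isotoped rel boundary so that each component projects injectively to $G$. Apply this with $G=(\Sigma\times1)\cup(\partial\Sigma\times[-1,1])$. It shows that $S$ is isotopic to a \emph{standard} surface. Away from a collar of $\partial\Sigma$, a standard surface consists of $k$ horizontal sheets. Over the collar of $\partial_j\Sigma$ it is $S^1$ times a flat tangle with $k$ through arcs and $(m_j-k)/2$ cups.

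Thus $\cL$ is a finitely generated graded module. By Nakayama's lemma it suffices to find $r$ generators of $\cL/(h,t)\cL$. Call a label $X$ a dot. In this quotient, moving a dot changes at most the sign, and two dots on one component give zero.

Let $a,b$ be arcs of one of the flat tangles, not both through arcs, and suppose that a saddle turns them into $a',b'$. The product of the saddle with $S^1$ consists of a tubing followed by a compression. Compressing the intermediate surface in both ways, first without and then with a dot, gives
\begin{eqnarray}
[a^\bullet b]\pm[ab^\bullet]&=&\pm[a'^{\bullet}b']\pm[a'b'^{\bullet}],\label{r1}\\
{}[a^\bullet b^\bullet]&=&\pm[a'^{\bullet}b'^{\bullet}].\label{r2}
\end{eqnarray}
For cups these are the relations of Russell \cite{Ru}. Next, two adjacent sheets joined by a tube can be compressed into the collars. Hence a dot moves from a sheet to an adjacent one, up to sign and modulo surfaces in which these two sheets have been replaced by cups.

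Call a cup \emph{clean} if it and all cups inside it are undotted. Let $l_j$ be the number of circles of $c$ over $\partial_j\Sigma$ that are not on clean cups. Order the dotted standard surfaces lexicographically by $(\sum l_j,k)$. Fix $k$ and the clean cups, and work modulo lower surfaces. Push the clean cups close to the boundary and ignore them.

We claim that a surface with any further undotted cup $a$ is then zero. Use induction on the number of endpoints enclosed by $a$. If there are none, then $a$ is clean and the surface is lower. Otherwise let $b$ be an outermost cup inside $a$. By induction we may assume that $b$ is dotted. The other three terms of (\ref{r1}) each contain a shorter undotted cup, and the claim follows.

We may therefore assume that all remaining cups are dotted, and that the sheets carry at most one dot in total. Relation (\ref{r2}) removes all nesting of cups. A cup can then be moved past a through arc. If the sheets carry a dot, move it to that arc and use (\ref{r2}). If they do not, use (\ref{r1}), in which the two terms with an undotted cup vanish.

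This leaves one generator if $k=0$ and two if $k>0$. Summing over $k\le\min l_j$ of the right parity gives $1+\min l_j$ generators for each choice of clean cups. Let $n(m,l)$ count the cup diagrams on $m$ points with $l$ through arcs. The ballot formula gives $\sum_{l\ge|w|}n(m,l)=\binom m{(m+w)/2}$. Hence the total number of generators is
$$\sum_{(l_j)}(1+\min_jl_j)\prod_jn(m_j,l_j)=\sum_w\prod_j\sum_{l\ge|w|}n(m_j,l)=r.\qquad\square$$

We now use that the block is even. The arcs $\beta$ then form the frontier of a subsurface $\Sigma_0\subset\Sigma$, which we take to be empty if there are no arcs. The frontier of $\Sigma_0\times[-2,2]$ in $B$ meets $M$ exactly in the projection of $E$. Extending the height function, we obtain an orientable surface $\widehat E\supset E$ over $B$ without closed components. Gluing on its part outside $M$ defines a map
$$\Phi:\cL\longrightarrow H(B,c\cup\partial\widehat E)\otimes\Lambda,\qquad\br{S\cup E}\longmapsto\pm\br{S\cup\widehat E}.$$

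Fix an orientation of $\widehat E$. Together with the balanced orientations $o$ of $c$, it gives $r$ functionals $Z_o\Phi$ on $\cL$. Every balanced $o$ bounds an oriented standard surface $S$: repeatedly join adjacent oppositely oriented circles by cups, and join the rest by $|w|$ sheets. Label $S$ by its coloring. By Lemma~\ref{lee}, $Z_o\Phi$ takes a unit value on the resulting element of $\cL\otimes\Lambda$, and the other functionals vanish on it.

Consider the composition $R^r\to\cL\to\Lambda^r$ of the surjection from Lemma~\ref{count} with these functionals. Its extension $\Lambda^r\to\Lambda^r$ is onto, hence bijective. So the composition is injective. It follows that $\cL$ is free and $\Phi$ is injective.

By Lemma~\ref{flatten}, both sides of (\ref{goal}) lie in $\cL$. By Lemma~\ref{sign}, applied to $P\cup\widehat E$ and $P'\cup\widehat E$, their images under $\Phi$ agree up to sign. This proves (\ref{goal}).

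\vsp

Finally let $\Sigma$ be closed. Choose a fiber $D^2$ transverse to $P$ and $P'$. Pushing a finger of any component through this fiber is an isotopy that adds one positive and one negative intersection point. Since the degrees agree, we can arrange that corresponding components have equally many points of each sign. After a further isotopy, they meet $U\times D^2$ in the same oriented horizontal discs, for a small disc $U\subset\Sigma$. Over the complement of $U$, corresponding components have the same genus and the same oriented boundary. The case already proved applies to this smaller block. $\square$

\section{Proof of Theorem \ref{t3}}

The argument is a trace computation, similar to the evaluation of spun links in quantum annular homology \cite{BPW}. Apply Proposition~\ref{position} with $\Sigma$ an annulus. Then $M=S^1\times D^2$, and $E$ consists of an odd number of meridian discs. Let $T\subset D^2$ be a diagram of the knotted arc. It suffices to compare the classes of $(S^1\times T)\cup E$ and $(S^1\times I)\cup E$.

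Cut $M$ open to the ball $B=[0,1]\times D^2$, and use Lemma~\ref{triple} at all triple points of $([0,1]\times T)\cup E$. Decompose the resulting cycle into terms $z_{s,s'}$, in which the left end is smoothed as $T_s$ and the right end as $T_{s'}$. States are named by the convention of the right end. The inner degree along each double arc of $[0,1]\times T$ is nonnegative, so only terms with $s\subset s'$ occur. Moreover, $z_{s,s}$ represents $\pm\br{([0,1]\times T_s)\cup E}$. We factor out its inner variables in the order of the crossings of $T$.

Let $k_s$ be the number of components of $T_s$. Put $V_s=A^{\otimes k_s}$, an $A$-module through the arc. Let $W$ be the homology of the unlink bounding $([0,1]\times I)\cup E$, with generator $g$. It is an $A$-bimodule through the two ends, and $g$ belongs to a basis of the right module. Since the number of discs is odd, $ag=g\bar a$.

Dualizing the circles on the left by $\epsilon$ identifies the homology of the $(s,s')$-smoothing with $\mathrm{Hom}_A(V_s,W\otimes_AV_{s'})$. Under this identification,
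$$[z_{s,s}]:\ v\longmapsto\varepsilon_s\,g\otimes\bar v,\qquad\varepsilon_s=\pm1.$$
For $v=1$ this follows by capping the circles on the left and isotoping the resulting discs to the right. For general $v$, slide the labels by Lemma~\ref{lee}.

Let $s'$ be $s$ with one crossing added. The $(s,s')$-component of the cycle equation says that $[z_{s,s}]$ and $[z_{s',s'}]$ intertwine the saddle map $V_s\to V_{s'}$. Conjugation commutes with multiplication and anticommutes with $\Delta$. So $\varepsilon_{s'}=\varepsilon_s$ for a merge and $\varepsilon_{s'}=-\varepsilon_s$ for a split, and
$$\varepsilon_s=\varepsilon_\emptyset\,(-1)^{(|s|+k_s-k_\emptyset)/2}.$$

Now glue the ends of $B$. Only the terms $z_{s,s}$ survive, with relative signs $(-1)^{|s|}$. Each circle of $T_s$ contributes the trace of conjugation on $A$, which is $0$. The states with $k_s=1$ all have the same parity of $|s|$. Therefore
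$$\br{(S^1\times T)\cup E}=\pm\Big(\sum_{k_s=1}\varepsilon_s\Big)\br{(S^1\times I)\cup E}.$$
Up to a root of unity, the sum is the Kauffman bracket of $K$ at $e^{\pi\sqrt{-1}/4}$. Its absolute value is $\det K$. $\square$

\vsp

\emph{Example:} Let $Y$ be the 3-torus, and let $P$ consist of two transverse coordinate tori at different heights. Then $\br P=\pm(S_+-S_-)$, where $S_\pm$ are the two diagonal tori.

To see that this class has infinite order, set $h=t=0$ and evaluate surfaces multiplicatively in the group ring $\Z[H_2(Y)]$. A component $S$ labelled $a_0+a_1X$ gets the value $a_1$ if it is a sphere, $a_0(x^{[S]}+x^{-[S]})$ if it is a torus, and $0$ otherwise. Compressions along inessential curves preserve the value. A compressible torus is null-homologous and gets $2a_0$, as required. No Klein bottle embeds in $Y$: any map of it to $Y$ factors through a circle up to homotopy, while a one-sided surface is nonzero in mod 2 homology. All other compressions give zero on both sides.

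So the evaluation is well defined, and it is nonzero on $\br P$. A curve on one torus that crosses the other once satisfies the hypothesis of Theorem~\ref{t3}. Hence the invariant distinguishes infinitely many homotopic closed surfaces $P_K$, which does not happen in $\R^4$ \cite{Ra,Ta}.

\vsp

\emph{Remark:} Theorem~\ref{t2} also fails if $c$ may be an arbitrary link in $\partial\Sigma\times D^2$, even when $\Sigma$ is a disc, since Khovanov maps distinguish slice discs \cite{SS}. We leave open whether, for general $Y$, the class of a closed orientable surface that is null-homologous mod 2 depends only on its homotopy class.

\end{document}
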